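\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{Example}{Example}

\newenvironment{newlist}
   {\begin{list}{}{\setlength{\labelsep}{0.15cm}
\setlength{\itemsep}{0cm}
\setlength{\topsep}{0.15cm}
\setlength{\labelwidth}{0.7cm}
\setlength{\leftmargin}{0.75cm}}}
   {\end{list}}

\newcommand{\m}{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iv}[1]{{#1}^{-1}}
\newcommand{\vty}[1]{\mathcal{#1}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{frontmatter}

\title{Ordering Heisenberg groups and conjugacy in nilpotent lattice-ordered groups}
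\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A correspondence is established between conjugacy in the free representable lattice-ordered group ($\ell$-group) over an integral Heisenberg group and the solvability of Poisson bracket equations in piecewise linear functions. It is used to show that the defining relations of the Heisenberg group of Hirsch length $15$ present a nilpotent $\ell$-group of class two with a decidable word problem and a non-recursive conjugacy class. For finite presentations in a variety of nilpotent $\ell$-groups, this answers a question of Glass (Kourovka Notebook, Problem~12.12) in the negative. The other possible reading of the question is settled using right orders: a nilpotent $\ell$-group that is finitely presented in the variety of all $\ell$-groups is finitely generated as a group modulo its centre, and has a decidable conjugacy problem.
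\end{abstract}

\end{frontmatter}


\section{Introduction}\label{s:introduction}

The purpose of this paper is to settle the conjugacy problem for finitely presented nilpotent lattice-ordered groups ($\ell$-groups). Our starting point is the correspondence of Colacito and Metcalfe~\cite{CM19} between valid $\ell$-group equations and finite subsets of groups that fail to extend to right orders or to orders. That correspondence allows an equation to be tested one order at a time. A conjugating element, on the other hand, must be chosen coherently over a whole space of orders. We show that for the orders of a Heisenberg group, coherence amounts to a partial differential equation that is able to simulate arbitrary computations.

We follow~\cite{KM94} for the basic theory. An $\ell$-group is a group equipped with a lattice order that is preserved by multiplication on both sides, and an o-group is an $\ell$-group whose order is total. An \emph{order} of a group always means a total order that is invariant on both sides. We write $\vty{LG}$ for the variety of all $\ell$-groups, $\vty{RG}$ for the variety of representable $\ell$-groups (subdirect products of o-groups), and $\vty{N}_k$ for the variety of $\ell$-groups that are nilpotent of class at most $k$. The following standard fact will be used throughout (see~\cite{KM94}):

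\begin{newlist}
\item[$(\dagger)$] A nilpotent $\ell$-group is representable, and each of its convex $\ell$-subgroups is normal.
\end{newlist}

The word problem is decidable for free $\ell$-groups, by a theorem of Holland and McCleary~\cite{HM79}, and undecidable for a certain finitely presented $\ell$-group, by a theorem of Glass and Gurevich~\cite{GG83}. The results known under the assumption of nilpotency are positive. Kopytov~\cite{Kop82} proved that an $\ell$-group that is finitely presented in $\vty{N}_k$ has a decidable word problem. Bodart, Ciobanu, and Metcalfe~\cite{BCM24} proved the same for the $\ell$-group defined in $\vty{LG}$ by a finite presentation of a torsion-free nilpotent group. Finitely generated nilpotent \emph{groups} also have a decidable conjugacy problem, by a theorem of Blackburn~\cite{Bla65}. Glass asked whether the conjugacy problem is decidable for nilpotent finitely presented $\ell$-groups. The question is Problem~12.12 of the Kourovka Notebook~\cite{Kou} and Problem~1.26 in the list of Bludov, Glass, Kopytov, and Medvedev~\cite{BGKM09}, whose formulation we follow. To our knowledge it has remained open.

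We answer it with a very simple presentation. Put $[a,b] = \iv{a}\iv{b}ab$, and consider generators $p_1,q_1,\ldots,p_m,q_m,c$ and relations
\begin{equation}\label{e:pres}
[p_i,q_i] = c \quad (1 \le i \le m), \qquad \text{all other pairs of generators commute.}
\end{equation}
In the variety of groups, these present the Heisenberg group $\m{H}_m$. Let $\m{L}_m$ be the $\ell$-group that they present in $\vty{RG}$. It is nilpotent of class two (Lemma~\ref{l:product}), so it has the same finite presentation in every variety between $\vty{N}_2$ and $\vty{RG}$, and its word problem is decidable by Kopytov's theorem.

\begin{Theorem}\label{t:main}
For every $m \ge 7$, there exists $a \in L_m$ such that no algorithm decides whether a given element of $\m{L}_m$ is conjugate to $a$. In particular, for every $k \ge 2$, some $\ell$-group finitely presented in $\vty{N}_k$ has an undecidable conjugacy problem.
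\end{Theorem}

For nilpotent groups it makes no difference whether finite presentations are taken in a nilpotent variety or in the variety of all groups. For $\ell$-groups it does, so Glass's question has a second, narrower reading. We settle this too, by showing that finite presentability in $\vty{LG}$ is a severe restriction on a nilpotent $\ell$-group. It excludes even the non-abelian free nilpotent $\ell$-groups (Corollary~\ref{c:free}).

\begin{Theorem}\label{t:absolute}
Let $\m{G}$ be a nilpotent $\ell$-group that is finitely presented in $\vty{LG}$.
\begin{newlist}
\item[\rm (a)] The quotient of the group $\m{G}$ by its centre is finitely generated.
\item[\rm (b)] The conjugacy problem for $\m{G}$ is decidable.
\end{newlist}
\end{Theorem}

In Section~\ref{s:2} we represent $\m{L}_m$ over the orders of $\m{H}_m$, in the manner of Conrad's construction of free $\ell$-groups~\cite{Con70}, and translate conjugacy into a Poisson bracket equation for piecewise linear functions. In Section~\ref{s:3} we encode a counter machine by translations of polyhedra, and in Section~\ref{s:4} we realize these translations in the flow of a single piecewise linear Hamiltonian and prove Theorem~\ref{t:main}. Section~\ref{s:5} contains the proof of Theorem~\ref{t:absolute}.

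Let us also acknowledge some ideas that come from outside the theory of ordered groups. Machines were simulated by flows in the work of Moore~\cite{Moo90}, and by piecewise constant vector fields in the work of Asarin, Maler, and Pnueli~\cite{AMP95}. Making a flow Hamiltonian by adjoining momentum variables is a classical device, used in connection with Turing machines by Tao~\cite{Tao17}. Making a computation reversible by touring its configuration tree is due to Lange, McKenzie, and Tapp~\cite{LMT00}.


\section{Orders on Heisenberg groups and Poisson brackets}\label{s:2}

Call a continuous function $\R^n \to \R$ \emph{piecewise linear} (PL) if there are finitely many affine forms with integer coefficients such that at each point the function agrees with one of them. PL functions are Lipschitz, are locally affine outside a finite union of hyperplanes, and are closed under $+$, $-$, $\max$, and $\min$. Two PL functions have the same gradient almost everywhere (a.e.) on the set where they agree. Let $\m{A}_n$ be the $\ell$-group of those PL functions whose forms can be taken to be linear. By the theorem of Baker and Beynon~\cite{Bak68,Bey77}, $\m{A}_n$ is generated as an $\ell$-group by the coordinate functions.

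The \emph{Poisson bracket} of Lipschitz functions $f,g$ of real variables $p_1,q_1,\ldots,p_n,q_n$ is defined a.e.\ by
\[
\{f,g\} = \sum_{i=1}^n \Big( \frac{\partial f}{\partial p_i}\frac{\partial g}{\partial q_i} - \frac{\partial f}{\partial q_i}\frac{\partial g}{\partial p_i} \Big).
\]
The remark above about gradients has the following consequence for PL functions:

\begin{newlist}
\item[$(\ddagger)$] If $\{f,g_1\},\ldots,\{f,g_k\}$ vanish a.e.\ on a set $O$, and $g$ is obtained from $g_1,\ldots,g_k$ and constants using $+$, $-$, $\max$, and $\min$, then $\{f,g\}$ vanishes a.e.\ on $O$.
\end{newlist}

Fix $m \ge 1$, and write $\m{H} = \m{H}_m$ and $\m{L} = \m{L}_m$, with neutral element $e$. Sending the generators $p_i,q_i$ to the coordinate functions of the same names, and $c$ to $0$, defines a surjective homomorphism
\[
\m{L} \to \m{A}_{2m}, \qquad a \mapsto \bar{a}.
\]
On group terms it induces an isomorphism from $\m{H}/\gen{c}$ to the group of integer linear forms, and $[h,h'] = c^{\{\bar{h},\bar{h}'\}}$ for all $h,h' \in H$. For each order $P$ of $\m{H}$ there is also a natural homomorphism $a \mapsto a_P$ from $\m{L}$ onto the o-group $\langle \m{H},P \rangle$. In particular, we may regard $\m{H}$ as a subgroup of $\m{L}$, and every element of $\m{L}$ is then a finite meet of finite joins of elements of $\m{H}$.

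\begin{Lemma}\label{l:product}
\
\begin{newlist}
\item[\rm (a)] In any order of $\m{H}$, a positive element outside $\gen{c}$ exceeds every power of $c$.
\item[\rm (b)] If $a,b \in L$ satisfy $a_P = b_P$ for every order $P$ of $\m{H}$, then $a = b$. Hence $\m{L} \in \vty{N}_2$.
\end{newlist}
\end{Lemma}
\begin{proof}
For (a), let $h > e$ lie outside $\gen{c}$, and choose $h' \in H$ with $[h,h'] = c^j$ and $j \neq 0$. The conjugates $hc^{jk}$ of $h$ are positive for all $k \in \Z$, and the claim follows.

For (b), since $\m{L}$ is representable, it is enough to show that every homomorphism from $\m{L}$ onto an o-group factors through some $\langle \m{H},P\rangle$. Subgroups of o-groups are sublattices, so the o-group has the form $\m{H}/K$. If $K$ is trivial, we are done. Otherwise $K$ meets the centre $\gen{c}$ non-trivially, and $c \in K$ because $\m{H}/K$ is torsion-free. We obtain a suitable $P$ by ordering $\m{H}$ lexicographically along the series $H \supseteq K \supseteq \gen{c} \supseteq \{e\}$, using the given order on $\m{H}/K$ and arbitrary orders on the other two factors, which are torsion-free and central.
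\end{proof}

Call $\xi \in \R^{2m}$ \emph{generic} if no non-zero integer linear form vanishes at $\xi$. Almost every point is generic. A generic point $\xi$ and a sign $\varepsilon \in \{-1,1\}$ determine the order of $\m{H}$ with positive cone
\[
\{h \in H \mid \bar{h}(\xi) > 0\} \cup \{c^{\varepsilon k} \mid k \ge 1\}.
\]
We write $a_{\xi,\varepsilon}$ for $a_P$ when $P$ is this order.

\begin{Lemma}\label{l:generic}
Let $a,b \in L$.
\begin{newlist}
\item[\rm (a)] If $a_{\xi,\varepsilon} = b_{\xi,\varepsilon}$ for almost all $\xi$ and both signs $\varepsilon$, then $a = b$.
\item[\rm (b)] $[a,b]_{\xi,\varepsilon} = c^{\{\bar{a},\bar{b}\}(\xi)}$ for every generic $\xi$ and both signs $\varepsilon$.
\end{newlist}
\end{Lemma}
\begin{proof}
Express $a$ and $b$ as lattice terms in elements $h_1,\ldots,h_s \in H$.

For (a), suppose that $a \neq b$, and choose an order $P$ with $a_P \neq b_P$. Consider those elements $\iv{h_i}h_j$ that are positive in $P$ and lie outside $\gen{c}$. By Lemma~\ref{l:product}~(a), no non-empty product of them lies in $\gen{c}$, so no non-trivial combination of their linear forms with coefficients in $\N$ is zero. By Gordan's theorem of the alternative, these forms are simultaneously positive on a non-empty open set. Let $\xi$ be a generic point of this set and let $\varepsilon$ be the sign of $c$ in $P$. The order determined by $\xi,\varepsilon$ agrees with $P$ on $\{h_1,\ldots,h_s\}$, so $a_{\xi,\varepsilon} = a_P \neq b_P = b_{\xi,\varepsilon}$.

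For (b), note that two elements of $\m{H}$ with different linear forms are ordered according to the values of these forms at $\xi$, and that these values are different. An induction on lattice terms shows that, near $\xi$, the functions $\bar{a}$ and $\bar{b}$ coincide with the linear forms of $a_{\xi,\varepsilon}$ and $b_{\xi,\varepsilon}$. Now apply the commutator formula in $\m{H}$.
\end{proof}

Let us say that $k \in L$ has \emph{exponent} $\kappa \colon \R^{2m} \to \Z$ if $k_{\xi,\varepsilon} = c^{\kappa(\xi)}$ for every generic $\xi$ and both signs $\varepsilon$. Such elements are easy to write down. Given non-zero integer linear forms $\lambda_1,\ldots,\lambda_s$, consider the open cone $C = \{\xi \mid \lambda_1(\xi) > 0, \ldots, \lambda_s(\xi) > 0\}$. Choose $h_i \in H$ with $\bar{h}_i = \lambda_i$, and define
\[
c_C = (c \land u) \lor \iv{u}, \qquad \text{where } u = (h_1 \land \dots \land h_s) \lor e.
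\]
For generic $\xi \in C$, the element $u_{\xi,\varepsilon}$ exceeds every power of $c$, so $(c_C)_{\xi,\varepsilon} = c$. For generic $\xi \notin C$, we have $u_{\xi,\varepsilon} = e$, so $(c_C)_{\xi,\varepsilon} = e$. Hence the exponent of $c_C$ is the indicator function $1_C$.

\begin{Proposition}\label{p:conjugacy}
The following are equivalent for $a \in L$ and $k \in L$ with exponent $\kappa$:
\begin{newlist}
\item[\rm (1)] $a$ and $ak$ are conjugate in $\m{L}$;
\item[\rm (2)] $\{\bar{a},G\} = \kappa$ a.e.\ for some $G \in A_{2m}$.
\end{newlist}
\end{Proposition}
\begin{proof}
We have $\iv{b}ab = ak$ exactly when $[a,b] = k$. By Lemma~\ref{l:generic}, this is equivalent to $\{\bar{a},\bar{b}\} = \kappa$ a.e. Every $G \in A_{2m}$ has the form $\bar{b}$.
\end{proof}

\begin{Example}
In $\m{L}_1$, write $p,q$ for $p_1,q_1$. If $C$ is the half-plane $q > 0$, then $q \lor e$ conjugates $p$ to $pc_C$, because $\{p,\max(q,0)\} = 1_C$. Now let $C$ be the half-plane $p > 0$. A solution of $\partial G/\partial q = 1_C$ cannot be continuous along the line $p = 0$, so $p$ and $pc_C$ are not conjugate. Yet in every o-group quotient of $\m{L}_1$, the element $pc_C$ becomes either $p$ or $pc = \iv{q}pq$. So conjugacy cannot be tested one order at a time.
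\end{Example}

The function $\{f,g\}$ is the derivative of $g$ along the Hamiltonian flow of $f$, so closed orbits of this flow obstruct the solvability of $\{f,g\} = \kappa$. We will need this obstruction in the following form, which avoids any discussion of trajectories.

\begin{Lemma}\label{l:obstruction}
Let $f,g,\psi$ be Lipschitz functions on $\R^{2n}$. If $\psi$ has compact support and $\{f,\psi\} = 0$ a.e., then $\int \{f,g\}\,\psi = 0$.
\end{Lemma}
\begin{proof}
The function $\varphi = g\psi$ is Lipschitz with compact support, and $\{f,\varphi\} = \{f,g\}\psi$ a.e. For smooth $f'$, integration by parts and the symmetry of second derivatives give $\int \{f',\varphi\} = 0$. Apply this to mollifications $f'$ of $f$, whose gradients converge to that of $f$ in $L^1$ on compact sets.
\end{proof}

Functions in $\m{A}_{2m}$ are positively homogeneous. We can remove this constraint at the cost of one pair of variables. Suppose that $m \ge 2$, and write points of $\R^{2m}$ as $(\eta,p_m,q_m)$ with $\eta \in \R^{2m-2}$. For a bounded PL function $f$ on $\R^{2m-2}$, let
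\[
f^\sharp(\eta,p_m,q_m) =
\begin{cases}
p_m f(\eta/p_m) & \text{if } p_m > 0,\\
0 & \text{if } p_m \le 0.
\end{cases}
\]
Since $f$ is bounded, $f^\sharp$ is continuous, and so belongs to $\m{A}_{2m}$. For $\Delta \subseteq \R^{2m-2}$, let $\Delta^\sharp = \{(\eta,p_m,q_m) \mid p_m > 0,\ \eta/p_m \in \Delta\}$.

\begin{Lemma}\label{l:homogenize}
Let $f$ be a bounded PL function on $\R^{2m-2}$, let $F = f^\sharp + \min(p_m,0)$, and let $\Delta,\Delta' \subseteq \R^{2m-2}$ be open. Then {\rm (1)} $\Rightarrow$ {\rm (2)} $\Rightarrow$ {\rm (3)} for the statements
\begin{newlist}
\item[\rm (1)] $\{f,g\} = 1_{\Delta} - 1_{\Delta'}$ a.e.\ for some bounded PL function $g$;
\item[\rm (2)] $\{F,G\} = 1_{\Delta^\sharp} - 1_{(\Delta')^\sharp}$ a.e.\ for some $G \in A_{2m}$;
\item[\rm (3)] $\{f,g\} = 1_{\Delta} - 1_{\Delta'}$ a.e.\ for some Lipschitz function $g$.
\end{newlist}
\end{Lemma}
\begin{proof}
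For any Lipschitz function $g$ on $\R^{2m-2}$, neither $F$ nor $p_m g(\eta/p_m)$ depends on $q_m$, and therefore
\begin{equation}\label{e:scale}
\{F,\, p_m g(\eta/p_m)\} = \{f,g\}(\eta/p_m) \quad \text{a.e.\ on the half-space } p_m > 0.
\end{equation}
So (1) $\Rightarrow$ (2) follows by taking $G = g^\sharp$.

Assume (2). On the half-space $p_m < 0$ we have $F = p_m$, and the equation reads $\partial G/\partial q_m = 0$. By continuity, $G$ is independent of $q_m$ for $p_m \le 0$. In particular, $G$ vanishes at the point $v = (0,0,1)$. At each point near $v$, therefore, $G$ agrees with one of finitely many linear forms that vanish at $v$, that is, that do not involve $q_m$. By homogeneity, the same is true throughout a cone $U$ given by $\|(\eta,p_m)\| < \delta q_m$, for some $\delta > 0$.

Each line parallel to $v$ meets $U$ in a half-line. On this half-line $G$ is continuous and takes finitely many values, so it is constant. Hence $G$ agrees on $U$ with a positively homogeneous Lipschitz function $G_0(\eta,p_m)$. As $F$, $G_0$, $\Delta^\sharp$, and $(\Delta')^\sharp$ are invariant under translations in the direction $v$, the function $G_0$ satisfies the equation in (2) a.e.\ on $\R^{2m}$. Now (3) follows from~\eqref{e:scale} with $g(\eta) = G_0(\eta,1)$.
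\end{proof}


\section{Counter machines and translations of polyhedra}\label{s:3}

A \emph{shift} of $\Z^d$ is a pair $(R,v)$, where $v \in \Z^d$ and $R \subseteq \R^d$ is a polyhedron defined by finitely many non-strict affine inequalities with integer coefficients. We identify it with the partial map on $\Z^d$ given by
\[
w \mapsto
\begin{cases}
w & \text{if } w \notin R,\\
w+v & \text{if } w \in R \text{ and } w+v \in R,
\end{cases}
\]
and undefined otherwise. Fix disjoint recursively enumerable sets $Y,Y' \subseteq \N$ that are recursively inseparable, meaning that no recursive set contains $Y$ and is disjoint from $Y'$. The goal of this section is the following result.

\begin{Proposition}\label{p:machine}
For each $d \ge 5$, there exist a composite $\Phi$ of finitely many shifts of $\Z^d$ and computable sequences $u_n,u'_n \in \Z^d$ such that:
\begin{newlist}
\item[\rm (a)] if $n \in Y$, then $\Phi^k(u_n) = u'_n$ for some $k \ge 1$;
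\item[\rm (b)] if $n \in Y'$, then $u_n$ lies on a finite cycle of $\Phi$ that does not contain $u'_n$.
\end{newlist}
\end{Proposition}
\begin{proof}
A machine with $j$ counters has a finite set of states, and its configurations are the pairs $(s,x)$, where $s$ is a state and $x \in \N^j$. It has finitely many instructions $(s,\Gamma,\delta,s')$. Here $s,s'$ are states, $\Gamma$ is a product of $j$ sets each equal to $\{0\}$, $\N \setminus \{0\}$, or $\N$, and $\delta \in \Z^j$ satisfies $\Gamma + \delta \subseteq \N^j$. This instruction takes $(s,x)$ to $(s',x+\delta)$ whenever $x \in \Gamma$. We require that at most one instruction applies to each configuration. By inserting extra states, we may also assume that $s \neq s'$ in every instruction.

By Minsky's theorem that two counters suffice for computing every partial recursive function~\cite[Chapter~14]{Min67}, there is a machine with two counters that, when started at $(s_0,2^n,0)$, halts in a state \textsf{yes} if $n \in Y$, and in a different state \textsf{no} if $n \in Y'$. We modify it in two ways. First, we add a third counter that is increased by every instruction. Second, we take two copies of the resulting machine and identify their \textsf{yes} states, keeping all other states distinct. Let $u_n$ and $u'_n$ be the two copies of the configuration $(s_0,2^n,0,0)$.

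Form a graph by joining each configuration to its successor, if it has one. The component of a halting configuration consists of the configurations whose computations end there. It is a finite tree, because the third counter increases at every step and each configuration has finitely many predecessors. So $u_n$ and $u'_n$ lie in the same finite tree if $n \in Y$, and in different finite trees if $n \in Y'$.

Each instruction determines an involution of the set of configurations, which exchanges $(s,x)$ and $(s',x+\delta)$ for all $x \in \Gamma$ and fixes everything else. Let $\Phi_0$ be the product of these involutions, in any order. Then $\Phi_0$ preserves components, and on a finite tree it is the product of the transpositions corresponding to the edges, each taken once. Such a product is a single cycle, as observed by D\'enes~\cite{Den59}. Indeed, multiplying by a transposition that meets two different cycles merges them, so the cycles of each partial product are the components of the forest formed by the edges used so far. Hence (a) and (b) hold for $\Phi_0$.

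It remains to realize each of the involutions by shifts. Number the states by positive integers, and identify $(s,x)$ with $(s,s^2,x,0,\ldots,0) \in \Z^d$. The trailing zeros play no role and will be omitted. Let $\Lambda$ be the set of all points $(s,s^2,x)$ with $s \in \N$ and $x \in \N^3$. For an instruction $(s,\Gamma,\delta,s')$, let $\Gamma^*$ be the convex hull of $\Gamma$, so that $\Gamma^* \cap \Z^3 = \Gamma$, and put
\[
D = \{(s,s^2)\} \times \Gamma^*, \quad D' = \{(s',s'^2)\} \times (\Gamma^* + \delta), \quad D_0 = \{(0,0)\} \times \Gamma^*.
\]
Any two of these sets have the form $E$ and $E + v$ with $v \in \Z^d$. A chord of a parabola meets it only at its endpoints, so every point of $\Lambda$ in the polyhedron $R = E + [0,1]v$ lies in $E \cup (E+v)$. The shift $(R,v)$ therefore translates $\Lambda \cap E$ onto $\Lambda \cap (E+v)$, and fixes all points of $\Lambda$ outside $E \cup (E+v)$. Apply in turn the shifts from $D$ to $D_0$, from $D'$ to $D$, and from $D_0$ to $D'$. Since $0$ is not a state, the composite is defined on every configuration and agrees there with the involution. Composing over all instructions gives a composite of shifts $\Phi$ that extends $\Phi_0$.
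\end{proof}


\section{A piecewise linear Hamiltonian and undecidability of conjugacy}\label{s:4}

Fix $m \ge 7$ and let $d = m-2$. Let $\Phi$ be as in Proposition~\ref{p:machine}, obtained by applying the shifts $(R_1,v_1),\ldots,(R_r,v_r)$ in this order. We denote the coordinates of $\R^{2m-2}$ by
\[
p = (p_1,\ldots,p_d), \qquad q = (q_1,\ldots,q_d), \qquad \tau = p_{m-1}, \qquad t = q_{m-1},
\]
and write $\|\cdot\|$ for the maximum norm.

The idea is to construct a Hamiltonian $f$ whose flow drives the point $(t,\tau)$ around a closed track. Along the upper part of the track, the $r$ shifts are applied one after another to a rescaled copy of $\Z^d$ in the variables $q$, so that one lap performs $\Phi$. We then place a source at $u_n$ and a sink at $u'_n$. If $n \in Y$, a function supported on the tube of trajectories between them solves the resulting equation. If $n \in Y'$, the tube closes up without meeting the sink, and Lemma~\ref{l:obstruction} applies.

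Write $R_j = \{q \mid \alpha_{ji} \cdot q + \gamma_{ji} \ge 0 \text{ for all } i\}$, with finitely many $\alpha_{ji} \in \Z^d$ and $\gamma_{ji} \in \Z$. Choose a positive integer $K$ that bounds the $\ell^1$-norms of all the vectors $\alpha_{ji}$ and $v_j$, and let $M = 3K$.

\begin{Lemma}\label{l:local}
For each $j$, there is a PL function $h_j(p,q)$ with $|h_j| \le K$ such that, whenever $\|p\| \le 1$:
\begin{newlist}
\item[\rm (a)] $h_j(p,q) = v_j \cdot p$ if $\|q - Mx\| \le 1$ for some $x \in R_j$;
\item[\rm (b)] $h_j(p,q) = 0$ if $\|q - Mw\| \le 1$ for some $w \in \Z^d \setminus R_j$.
\end{newlist}
\end{Lemma}
\begin{proof}
Let $\mu(q) = \min_i (\alpha_{ji} \cdot q + M\gamma_{ji})$ and $\rho = \max(0,\min(K, 2K+\mu))$. In case (a), we have $\mu(q) \ge -K$, so $\rho(q) = K \ge |v_j \cdot p|$. In case (b), the integer point $w$ violates some inequality by at least $1$, so $\mu(q) \le -M + K = -2K$ and $\rho(q) = 0$. Hence $h_j = \max(-\rho,\min(\rho, v_j \cdot p))$ is as required.
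\end{proof}

Put $\theta(s) = \max(0,\min(s,M))$, $t_j = 5Kj$, and $T = 5K(r+1)$. Our Hamiltonian is the PL function
\[
f = \min\Big(4,\ \max\Big(\tau - \sum_{j=1}^r \theta\big(t - t_j - h_j(p,q)\big),\ -\tau,\ |t| - T\Big)\Big).
\]
It is bounded, because the first two entries of the maximum have sum at least $-rM$. For $w \in \Z^d$, define a bump function of $(E,p,q) \in \R \times \R^d \times \R^d$ and a subset of $\R^{2m-2}$ by
\begin{align*}
\beta_w(E,p,q) &= \max\big(0,\ 1 - \max(|E-2|, \|p\|, \|q - Mw\|)\big),\\
\Delta_w &= \{(p,q,\tau,t) \mid 0 < -t < \beta_w(-\tau,p,q)\}.
\end{align*}
The set $\Delta_w$ is non-empty and is defined by finitely many strict affine inequalities with integer coefficients, which can be computed from $w$. Finally, let
\[
b_w = \beta_w(f,p,q) \qquad \text{and} \qquad t^- = \max(-t,0).
\]
At any point where $\tau < 0$ and $|t| < 1$, we have $f = \min(4,-\tau)$, and hence $b_w = \beta_w(-\tau,p,q)$. It follows that
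\begin{equation}\label{e:delta}
\Delta_w = \{(p,q,\tau,t) \mid \tau < 0 \text{ and } 0 < -t < b_w\}.
\end{equation}
The next lemma describes one lap of the track.

\begin{Lemma}\label{l:lap}
Suppose that $\Phi(w) = w'$. Then there is a PL function $g_w$ with compact support such that:
\begin{newlist}
\item[\rm (a)] $g_w = b_{w'} + \min(b_w,t^-) - \min(b_{w'},t^-)$ on the half-space $\tau \le 0$;
\item[\rm (b)] $\{f,g_w\} = 1_{\Delta_w} - 1_{\Delta_{w'}}$ a.e.
\end{newlist}
\end{Lemma}
\begin{proof}
Let $w = w_0,w_1,\ldots,w_r = w'$ be the successive images of $w$ under the $r$ shifts, and let $\delta_j = w_j - w_{j-1} \in \{0,v_j\}$. Put
\[
\theta_j = \theta(t - t_j - \delta_j \cdot p) \qquad \text{and} \qquad \zeta = q - \sum_{j=1}^r \theta_j \delta_j.
\]
Define $g_w$ by (a) for $\tau \le 0$, and by $g_w = \beta_w(f,p,\zeta)$ for $\tau \ge 0$.

\medskip\noindent
{\bf Claim 1.} The two formulas agree for $\tau = 0$, so $g_w$ is PL. Its support is compact.

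\smallskip\noindent
{\em Proof.} Both formulas give $0$ unless $1 < f < 3$ and $\|p\| < 1$. If these inequalities hold and $\tau = 0$, then $f = |t| - T$, so $|t| > T$. Also $|\delta_j \cdot p| \le K$ for all $j$. If $t < -T$, then every $\theta_j$ is $0$ and $t^- > 1$, and both formulas give $b_w$. If $t > T$, then every $\theta_j$ is $M$, so $\zeta - Mw = q - Mw'$; moreover $t^- = 0$, and both formulas give $b_{w'}$. Finally, at points where $g_w \neq 0$, the inequality $f < 3$ bounds $t$ and $\tau$, and the bump functions bound $p$ and $q$. \qed

\medskip\noindent
{\bf Claim 2.} The equation in (b) holds a.e.\ on the half-space $\tau < 0$.

\smallskip\noindent
{\em Proof.} On this half-space $f = \min(4,\max(-\tau,|t|-T))$, which is independent of $p$ and $q$. So $f$ has zero bracket with each coordinate of $p$ and $q$, and with itself. By $(\ddagger)$, we obtain $\{f,b_w\} = 0$. By~\eqref{e:delta}, the function $\min(b_w,t^-)$ equals $-t$ on $\Delta_w$, and equals $0$ or $b_w$ at every other point of the half-space. On $\Delta_w$ we have $f = -\tau$, and $\{-\tau,-t\} = 1$. Hence $\{f,\min(b_w,t^-)\} = 1_{\Delta_w}$. The same statements hold for $w'$, and the claim follows. \qed

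\medskip\noindent
{\bf Claim 3.} On the open set $O$ where $\tau > 0$ and $g_w > 0$,
\[
f = \max\Big(\tau - \sum_{j=1}^r \theta_j,\ |t| - T\Big).
\]
{\em Proof.} On $O$ we have $1 < f < 3$, $\|p\| < 1$, and $\|\zeta - Mw\| < 1$. So it is enough to show that $\theta(t - t_j - h_j(p,q)) = \theta_j$ for each $j$. Let $I_j = [t_j - K, t_j + 4K]$. If $t \notin I_j$, then the two sides are both $0$ or both $M$, since $|h_j| \le K$ and $|\delta_j \cdot p| \le K$. Suppose that $t \in I_j$. The intervals $I_1,\ldots,I_r$ follow one another without overlap, so $\theta_i = M$ for $i < j$ and $\theta_i = 0$ for $i > j$. Therefore
\[
q - Mx = \zeta - Mw, \qquad \text{where } x = w_{j-1} + (\theta_j/M)\,\delta_j.
\]
Thus $\|q - Mx\| < 1$, and $x$ lies on the segment from $w_{j-1}$ to $w_j$. If $w_{j-1} \in R_j$, then $w_j \in R_j$ and $\delta_j = v_j$, and $x \in R_j$ by convexity. If $w_{j-1} \notin R_j$, then $\delta_j = 0$ and $x = w_{j-1}$. In both cases Lemma~\ref{l:local} gives $h_j(p,q) = \delta_j \cdot p$. \qed

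\medskip
Since $\Delta_w$ and $\Delta_{w'}$ lie in the half-space $\tau < 0$, it remains to show that $\{f,g_w\} = 0$ a.e.\ for $\tau > 0$. This is clear on the set where $g_w$ vanishes, so we work on $O$. By Claim~3, $f$ is locally independent of $q$ there, and hence $\{f,p_i\} = 0$ for $1 \le i \le d$. By $(\ddagger)$, we need only check that $\{f,\zeta\} = 0$ a.e.\ on $O$, where the bracket is taken coordinatewise.

Where $f = |t| - T$, we have $|t| > T$, so the functions $\theta_j$ are locally constant, and $\{f,\zeta\} = \{|t|-T,q\} = 0$. Where $f = \tau - \sum_j \theta_j$, write $\theta_j' = \theta'(t - t_j - \delta_j \cdot p)$. Then
\[
\{f,t\} = \frac{\partial f}{\partial \tau} = 1, \qquad
\{f,\theta_j\} = \theta_j', \qquad
\{f,q\} = \frac{\partial f}{\partial p} = \sum_{j=1}^r \theta_j'\delta_j,
\]
and again $\{f,\zeta\} = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
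Let $F = f^\sharp + \min(p_m,0)$, and fix $a \in L_m$ with $\bar{a} = F$. Given $n \in \N$, write $u = u_n$ and $u' = u'_n$. The sets $C = \Delta_u^\sharp$ and $C' = \Delta_{u'}^\sharp$ are open cones whose defining integer linear forms can be computed from $n$. So we can compute a term for the element
\[
a_n = a\, c_{C}\, c_{C'}^{-1}.
\]
By Proposition~\ref{p:conjugacy}, $a_n$ is conjugate to $a$ if and only if statement (2) of Lemma~\ref{l:homogenize} holds for $\Delta_u$ and $\Delta_{u'}$.

Suppose that $n \in Y$, and let $\Phi^k(u) = u'$. By Lemma~\ref{l:lap}~(b), the bounded PL function
\[
g = g_u + g_{\Phi(u)} + \dots + g_{\Phi^{k-1}(u)}
\]
satisfies $\{f,g\} = 1_{\Delta_u} - 1_{\Delta_{u'}}$ a.e. By Lemma~\ref{l:homogenize}, $a_n$ is conjugate to $a$.

Suppose now that $n \in Y'$. Let $W$ be the finite cycle of $\Phi$ through $u$, so that $u' \notin W$, and let $\psi = \sum_{w \in W} g_w$. This function has compact support. Both formulas of Lemma~\ref{l:lap} telescope around the cycle, giving
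\[
\{f,\psi\} = 0 \text{ a.e.} \qquad \text{and} \qquad \psi = \sum_{w \in W} b_w \text{ for } \tau \le 0.
\]
By~\eqref{e:delta}, $\psi > 0$ on the non-empty open set $\Delta_u$. On $\Delta_{u'}$ we have $\|q - Mu'\| < 1$, and hence $\|q - Mw\| > 1$ for every $w \in W$, since $M \ge 3$. So $\psi = 0$ on $\Delta_{u'}$, and
\[
\int (1_{\Delta_u} - 1_{\Delta_{u'}})\,\psi > 0.
\]
By Lemma~\ref{l:obstruction}, statement (3) of Lemma~\ref{l:homogenize} fails. Hence so does statement (2), and $a_n$ is not conjugate to $a$.

The set of all $n$ for which $a_n$ is conjugate to $a$ thus contains $Y$ and is disjoint from $Y'$. It is therefore not recursive.
\end{proof}


\section{Right orders and finite presentations of nilpotent $\ell$-groups}\label{s:5}

We now consider presentations in $\vty{LG}$. Here right orders must be taken into account as well as orders, and the main point is that finitely many relations are seldom able to tell the two apart.

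Let $\m{G}$ be a nilpotent $\ell$-group with a finite presentation in $\vty{LG}$, and let $\m{N}$ be the subgroup generated by its generators. This is a finitely generated torsion-free nilpotent group. We may write each relation as $\bigwedge_i \bigvee_j s_{ij} = e$, where the $s_{ij}$ are group terms. Let $\Sigma \subseteq N$ be the finite set of values of all these terms.

We allow right orders with ties. A \emph{sign function} on $\m{N}$ is a map $\sigma \colon N \to \{-1,0,1\}$ such that $\sigma(\iv{a}) = -\sigma(a)$ for all $a \in N$, and $\{a \in N \mid \sigma(a) \ge 0\}$ is closed under multiplication. Its zero set $S_\sigma$ is a subgroup of $\m{N}$. For an element $x$ of an o-group, $\sgn x$ is $-1$, $0$, or $1$ according as $x < e$, $x = e$, or $x > e$.

\begin{Lemma}\label{l:normal}
Let $\pi$ be a homomorphism from $\m{G}$ to an o-group, and let $\sigma$ be a sign function on $\m{N}$. If $\sigma(as\iv{a}) = \sgn \pi(s)$ for all $s \in \Sigma$ and $a \in N$, then $S_\sigma$ is normal in $\m{N}$.
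\end{Lemma}
\begin{proof}
The set $\Omega$ of right cosets of $S = S_\sigma$ is totally ordered by declaring $Sa \le Sb$ when $\sigma(b\iv{a}) \ge 0$, and right multiplication by $\m{N}$ preserves this order. An element $s \in \Sigma$ moves the point $Sa$ down, fixes it, or moves it up according to the value of $\sigma(as\iv{a}) = \sgn \pi(s)$. The relations of $\m{G}$ hold in the image of $\pi$, so they also hold at every point of $\Omega$. The action of $\m{N}$ therefore extends to a homomorphism from $\m{G}$ to the $\ell$-group of order-preserving bijections of $\Omega$. The stabilizer in $\m{G}$ of the point $S$ is a convex $\ell$-subgroup, and so is normal by $(\dagger)$. Its intersection with $N$ is $S$.
\end{proof}

Let $\pi$ be a homomorphism from $\m{G}$ onto an o-group. This o-group equals $\pi(N)$, so it is finitely generated and nilpotent. Its convex subgroups form a finite central series whose factors embed as ordered groups in $\R$ (see~\cite{KM94}). Taking preimages gives a series
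\[
N = C_0 \supset C_1 \supset \dots \supset C_l = N \cap \ker \pi, \qquad [C_i,N] \subseteq C_{i+1} \quad (i < l),
\]
whose length $l$ is at most the Hirsch length of $\m{N}$. For each $i < l$, there is a homomorphism $\varphi_i \colon C_i \to \R$ with kernel $C_{i+1}$ that has the same sign as $\pi$ on $C_i \setminus C_{i+1}$. Let $D_i$ consist of the elements of $C_i$ that have a positive power in the subgroup generated by $[C_i,N]$ and $\Sigma \cap C_{i+1}$. Then $D_i$ is a normal subgroup of $\m{N}$ contained in $C_{i+1}$, and $C_i/D_i$ is a non-trivial free abelian group of finite rank.

\begin{Lemma}\label{l:central}
If $C_i/D_i$ has rank at least $2$, then $\pi(C_i)$ is central in $\pi(N)$.
\end{Lemma}
\begin{proof}
Write $C = C_i$ and $D = D_i$. Let $U \subseteq \operatorname{Hom}(C/D,\R)$ be the set of homomorphisms that have the same sign as $\pi$ at each element of $\Sigma \cap (C \setminus D)$. These elements lie outside $C_{i+1}$, so the signs are non-zero, and $U$ is an open neighbourhood of $\varphi_i$. Call $h \in C$ \emph{admissible} if $hD$ belongs to a basis of $C/D$ and $\varphi(hD) = 0$ for some $\varphi \in U$.

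We show first that $\pi(h)$ is central whenever $h$ is admissible. Let $B = \gen{h}D$. The group $C/B$ is torsion-free abelian, so it has an order in which every element with a positive value under $\varphi$ is positive. Each element of $B$ is uniquely of the form $h^k x$ with $k \in \Z$ and $x \in D$. Define
\[
\sigma(a) =
\begin{cases}
\sgn \pi(a) & \text{if } a \in N \setminus C,\\
\sgn (aB) & \text{if } a \in C \setminus B,\\
\sgn \pi(x) & \text{if } a = h^k x \text{ with } x \in D.
\end{cases}
\]
The third clause defines a sign function on $B$, because $h^k x\, h^{j} y = h^{k+j} (h^{-j} x h^{j}) y$ and $\sgn \pi$ is invariant under conjugation. The map $\sigma$ combines this lexicographically with the orders of $C/B$ and $N/C$, and so is a sign function on $\m{N}$. Its zero set is $S_\sigma = \gen{h}(D \cap \ker \pi)$.

Since $\varphi \in U$ vanishes on $B/D$, each element of $\Sigma$ lies in one of the sets $N \setminus C$, $C \setminus B$, and $D$, and $\sigma$ agrees with $\sgn \pi$ on $\Sigma$. These three sets are invariant under conjugation by $\m{N}$, and so is the restriction of $\sigma$ to each of them; for the second set, this holds because $[C,N] \subseteq B$. By Lemma~\ref{l:normal}, $S_\sigma$ is normal in $\m{N}$. Hence $[h,N] \subseteq S_\sigma \cap D \subseteq \ker \pi$, as claimed.

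Now let $Z$ be the subgroup of all $h \in C$ such that $\pi(h)$ is central in $\pi(N)$. As the rank is at least $2$, the homomorphism $\varphi_i$ vanishes on some non-zero vector of $(C/D) \otimes \R$, and every sufficiently close vector is annihilated by a member of $U$. So there is a non-empty open cone in which every primitive vector of $C/D$ is a coset consisting of admissible elements. These vectors span $(C/D) \otimes \R$. It follows that $Z$ contains $D$ and has finite index in $C$. Roots are unique in an o-group, so an element with a central positive power is itself central. Hence $Z = C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:absolute}]
For (a), consider any homomorphism $\pi$ from $\m{G}$ onto an o-group. Let $j$ be the least index such that $C_j/D_j$ has rank at least $2$, or let $j = l$ if there is no such index. By Lemma~\ref{l:central}, the convex subgroup $\pi(C_j)$ is central. Factoring it out yields a homomorphism $\pi^*$ from $\m{G}$ onto an o-group with underlying group $N/C_j$.

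For $i < j$, the group $C_i/D_i$ is infinite cyclic and maps onto the non-trivial torsion-free group $C_i/C_{i+1}$, so $C_{i+1} = D_i$. Thus $C_{i+1}$ is determined by $C_i$ and a subset of the finite set $\Sigma$. As $\pi$ varies, there are therefore only finitely many possibilities for the series $C_0 \supset \dots \supset C_j$. For each of them, the order on $N/C_j$ is determined by the orders on $j$ infinite cyclic factors. So there are only finitely many homomorphisms $\pi^*$.

Let $I$ be the intersection of their kernels. Then $\pi(I)$ is central for every $\pi$, and since $\m{G}$ is representable, $I$ is central in $\m{G}$. The group $\m{G}/I$ embeds in a finite product of finitely generated nilpotent groups, and hence is finitely generated. This proves (a).

For (b), note first that $\m{G}$ is also finitely presented in some variety $\vty{N}_k$, so its word problem is decidable~\cite{Kop82}. Using (a), we enlarge the finite generating set so that $G = N \cdot Z(\m{G})$, where $Z(\m{G})$ is the centre.

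We claim that membership in $N$ is decidable. The subgroups $N \cap \ker \pi$ have trivial intersection and torsion-free quotients. Since $\m{N}$ has finite Hirsch length, finitely many of them, say $K_1,\ldots,K_n$, already have trivial intersection. We fix these once and for all, and embed $\m{N}$ in $N/K_1 \times \dots \times N/K_n$. Given $g \in G$, write it as a lattice term in elements $h_1,\ldots,h_s \in N$. In any o-group quotient, $g$ has the same image as one of the $h_i$. So if $g \in N$, then its image in the product is one of the finitely many tuples $(h_{i_1}K_1,\ldots,h_{i_n}K_n)$. Subgroup membership is decidable in finitely generated nilpotent groups (see~\cite{Sim94}), so we can compute the finitely many elements of $N$ that map to these tuples. Comparing each of them with $g$ decides whether $g \in N$, and if so expresses $g$ as a group term.

Now let $a,b \in G$. Search for $a_0 \in N$ such that $z = \iv{a_0}a$ commutes with the generators of $\m{N}$, and hence is central in $\m{G}$. Then $b$ is conjugate to $a$ in $\m{G}$ if and only if $b\iv{z}$ lies in $N$ and is conjugate to $a_0$ in $\m{N}$. The first condition is decidable by the claim, and the second by Blackburn's theorem~\cite{Bla65}.
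\end{proof}

\begin{Corollary}\label{c:free}
No nilpotent $\ell$-group that maps onto some $\m{L}_m$ is finitely presented in $\vty{LG}$. In particular, for $k,n \ge 2$, the free $\ell$-group of rank $n$ in $\vty{N}_k$ is not finitely presented in $\vty{LG}$.
\end{Corollary}
\begin{proof}
If $a \in L_m$ is central, then by Lemma~\ref{l:generic}~(b), the function $\bar{a}$ has zero bracket with every coordinate, and so $\bar{a} = 0$. Hence the central quotient of $\m{L}_m$ maps onto the group $\m{A}_{2m}$. This group is not finitely generated, since all members of a finitely generated subgroup are locally linear outside a common finite union of hyperplanes. The first claim now follows from Theorem~\ref{t:absolute}~(a). For the second, recall that $\m{L}_1$ is generated by two elements and belongs to $\vty{N}_2$.
\end{proof}

Let us close with a remark on the bound $m \ge 7$ in Theorem~\ref{t:main}. Our construction uses three pairs of variables for the counters, two for the state, one for the track, and one for homogenization, and we have made no attempt to economize. We do not know the least $m$ for which $\m{L}_m$ has an undecidable conjugacy problem. Nor does the argument decide the conjugacy problem for the free $\ell$-groups of the varieties $\vty{N}_k$, since it relies on the relations~\eqref{e:pres} to reduce conjugacy to a single scalar equation.

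\end{document}
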